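\documentclass[10pt, letterpaper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\av}[2]{\langle #1 \rangle_{#2}}

\begin{document}

\title{Partial $L$-functions as Products of Ordinary $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The rationality of partial toric $L$-functions has been proved through
$\ell$-adic cohomology, following Wan, and through a twisted form of Dwork's
$p$-adic theory, due to Haessig. We give a proof that needs neither. An
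elementary count shows that every partial $L$-function is a finite product of
ordinary $L$-functions and their inverses, and these are rational by the
classical theorem of Dwork and Bombieri. The argument works on any affine
variety, so it also covers partial zeta functions.
\end{abstract}

\tableofcontents
\vspace{1em}

\section{Introduction}\label{sec:intro}

Throughout, $q$ is a power of a prime $p$, and $\psi:\F_q\to\C_p^\times$ is a
nontrivial additive character. We write $\psi_k:=\psi\circ\Tr_{\F_{q^k}/\F_q}$.
Take a tuple $\bd=(d_1,\dots,d_n)$ of positive integers with least common
multiple $d$. To a Laurent polynomial $f\in\F_q[x_1^{\pm1},\dots,x_n^{\pm1}]$
one attaches the \emph{partial toric exponential sums} and their $L$-function,
\[
S_k(f,\bd):=\sum_{x\in\F_{q^{kd_1}}^*\times\cdots\times\F_{q^{kd_n}}^*}\psi_{kd}\big(f(x)\big),
\qquad
L(\bd,f/\F_q,T):=\exp\left(\sum_{k=1}^\infty S_k(f,\bd)\frac{T^k}{k}\right).
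\]
Our aim is a simple proof of the following theorem. It goes back to Wan
\cite{Wan03}, and it is the main theorem of Haessig's paper
\cite[Theorem 1.1]{Hae1}.

\begin{theorem}\label{thm:main}
For every $f$ and every $\bd$, we have $L(\bd,f/\F_q,T)\in\Q(\zeta_p)(T)$.
\end{theorem}

The proofs of Wan and Haessig both start from a construction of Faltings,
which turns a partial sum into a sum over the points where Frobenius agrees
with a cyclic shift $\sigma$. Both then use a trace formula twisted by
$\sigma$, on $\ell$-adic cohomology in \cite{Wan03} and on a $p$-adic Banach
space in \cite{Hae1}. A decomposition into eigenspaces gives a product
$\prod(1-\lambda T)^{c_\lambda}$ with exponents in $\Z[\zeta_d]$, and a Galois
argument shows that the exponents lie in $\Z$.

We instead remove the twist at the start, by an identity between finite sums.
This costs nothing extra on a general \emph{variety}, by which we mean the zero
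set $X\subseteq\Fbar^{\,n}$ of some polynomials over $\F_q$. For
$f\in\F_q[x_1,\dots,x_n]$ put
\begin{equation}\label{eq:Sk}
S_k(X,f,\bd):=\sum_{\substack{x\in X\\ x_i\in\F_{q^{kd_i}}\text{ for all }i}}\psi_{kd}\big(f(x)\big),
\qquad
L(\bd,X,f,T):=\exp\left(\sum_{k=1}^\infty S_k(X,f,\bd)\frac{T^k}{k}\right).
\end{equation}
When $\bd=(1,\dots,1)$ we drop it from the notation and call $L(X,f,T)$ an
\emph{ordinary} $L$-function.

\begin{theorem}\label{thm:product}
Let $\omega$ be the number of distinct primes dividing $d$. For every $X$ and
$f$ there are varieties $Z_\nu$, polynomials $f_\nu$ over $\F_q$, and signs
$\varepsilon_\nu=\pm1$ such that
\[
L(\bd,X,f,T)=\prod_{\nu=1}^{3^\omega}L(Z_\nu,f_\nu,T)^{\varepsilon_\nu}.
\]
Consequently $L(\bd,X,f,T)\in\Q(\zeta_p)(T)$.
\end{theorem}

Theorem \ref{thm:main} is the case of a torus. The case $f=0$ is Wan's
rationality theorem for partial zeta functions of affine varieties.

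The idea is that Faltings' variety $Y$ carries an action of all the affine
permutations $t\mapsto at+b$ of $\Z/d\Z$, and the $Z_\nu$ are quotients of $Y$
by explicit subgroups. For example, when $d=3$ the group is the symmetric group
$\mathfrak S_3$. Writing $C_m$ for a subgroup of order $m$, the theorem reads
\[
L=\frac{L(Y/C_3)\,L(Y/\mathfrak S_3)}{L(Y/C_2)}.
\]
Quotients by the shifts alone would give only $L^2=L(Y/C_3)^3/L(Y)$. It is the
larger group that makes the exponents integers.

The factorization is proved in Sections \ref{sec:unfold}--\ref{sec:rational}.
It uses no cohomology, $p$-adic analysis, trace formula or eigenvalues. To
deduce rationality we need only the statement that ordinary $L$-functions are
rational \cite{Dwork,Bombieri}. So that the whole argument is on the page,
Section \ref{sec:classical} proves that statement from Dwork's splitting
function and rationality criterion, two tools that \cite{Hae1} also takes as
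given. Even with that section included, no twisted trace formula, twisted
determinant or spectral theory is needed. We do not treat the later results of
\cite{Hae1} on cohomology and unit roots.

Partial zeta functions were defined by Wan in \cite{Wan01}. That paper contains
Faltings' construction, and it settles the case $d_1\mid\cdots\mid d_n$ by
applying a form of Newton's identities to $\ell$-adic sheaves. For further
$\ell$-adic results see Fu and Wan \cite{FW1,FW2}. The observation that
$\sigma$ may be replaced by $\sigma^a$ for $a$ prime to $d$ is the key step of
\cite{Wan03}. The substitution $t\mapsto at$ appears in Haessig's sequel
\cite[Lemma 5.2]{Hae2}, where it leads to a factorization of the twisted
determinant into entire functions built from eigenvalues
\cite[Theorem 5.6]{Hae2}. This is the closest result to Theorem
\ref{thm:product} that we know. Deriving relations among $L$-functions from
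identities in a finite group is the classical method of Artin and Brauer; for
quotient varieties see Kani and Rosen \cite{KR}. What we add is the use of
quotients by subgroups of the full affine group, through the explicit identity
of Lemma \ref{lem:average}.

\section{The unfolded variety and its symmetries}\label{sec:unfold}

We recall Faltings' construction \cite[Section 3]{Wan01}, in the coordinates of
\cite[Section 2]{Hae1}. Consider the maps $y:\Z/d\Z\to\Fbar^{\,n}$ whose $i$-th
component satisfies $y_i(t+d_i)=y_i(t)$ for each $i$. They form an affine space
with coordinates $y_{i,j}:=y_i(j)$, where $1\le i\le n$ and $j\in\Z/d_i\Z$. In
this space define a variety and a polynomial over $\F_q$ by
\[
Y:=\{y \mid y(t)\in X\text{ for all }t\},
\qquad
G(y):=\sum_{t\in\Z/d\Z}f\big(y(t)\big).
\]

Let $\Gamma=\Gamma_d$ be the group, under composition, of the permutations
\[
[a,b]:t\mapsto at+b,\qquad a\in(\Z/d\Z)^\times,\quad b\in\Z/d\Z,
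\]
and let $\sigma:=[1,1]$. Each $g\in\Gamma$ preserves congruence modulo $d_i$, so
$yg:=y\circ g$ defines a right action of $\Gamma$ that permutes the coordinates
$y_{i,j}$. This action only reorders the points $y(t)$, so it preserves $Y$ and
$G$. It commutes with the map $y\mapsto y^q$ that raises each coordinate to the
$q$-th power.

For $k\ge1$ and $g\in\Gamma$, set
\[
W_k(g):=\{y\in Y\mid y^{q^k}=yg\},
\qquad
\chi_k(g):=\sum_{y\in W_k(g)}\psi_k\big(G(y)\big).
\]
The sum is finite, because $y\in W_k(g)$ gives
$y^{q^{k|\Gamma|}}=yg^{|\Gamma|}=y$. Its terms are defined, because
$G(y)^{q^k}=G(yg)=G(y)$ shows that $G(y)\in\F_{q^k}$.

\begin{lemma}\label{lem:class}
$\chi_k$ is a class function on $\Gamma$, and $\chi_k(\sigma)=S_k(X,f,\bd)$.
\end{lemma}

\begin{proof}
For $h\in\Gamma$, the map $y\mapsto yh$ is a bijection from $W_k(g)$ to
$W_k(h^{-1}gh)$ that preserves $G$. This proves the first claim.

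The equation $y^{q^k}=y\sigma$ says that $y(t)=x^{q^{kt}}$ for all integers
$t\ge0$, where $x=y(0)$. For any $x\in X$ the sequence $x^{q^{kt}}$ stays in
$X$, and its $i$-th component is $d_i$-periodic exactly when
$x_i\in\F_{q^{kd_i}}$. So $y\mapsto y(0)$ is a bijection from $W_k(\sigma)$ to
the range of summation in \eqref{eq:Sk}. Under this bijection,
\[
G(y)=\sum_{t=0}^{d-1}f(x)^{q^{kt}}=\Tr_{\F_{q^{kd}}/\F_{q^k}}\big(f(x)\big),
\]
and therefore $\psi_k(G(y))=\psi_{kd}(f(x))$.
\end{proof}

\section{The averaging identity}\label{sec:average}

For a function $\chi:\Gamma\to\Q(\zeta_p)$ and a subgroup $H\subseteq\Gamma$,
write $\av{\chi}{H}:=|H|^{-1}\sum_{h\in H}\chi(h)$.

\begin{lemma}\label{lem:average}
There are subgroups $H_\nu\subseteq\Gamma$ and signs $\varepsilon_\nu=\pm1$,
depending only on $d$, such that every class function $\chi$ on $\Gamma$
satisfies
\[
\chi(\sigma)=\sum_{\nu=1}^{3^\omega}\varepsilon_\nu\av{\chi}{H_\nu}.
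\]
\end{lemma}

\begin{proof}
The case $d=1$ is trivial. Suppose that $d=\ell^r$ with $\ell$ prime and
$r\ge1$. The abelian group $(\Z/d\Z)^\times$ has order $(\ell-1)\ell^{r-1}$, so
it has a subgroup $U$ of order $\ell-1$. The units congruent to $1$ modulo
$\ell$ form an $\ell$-group, which meets $U$ trivially. Hence $1-a$ is a unit
for every $a\in U\setminus\{1\}$. There are two families of conjugate elements:
\begin{enumerate}
\item[(i)] if $\ell\nmid b$, then $[1,b]=[b,0]\,\sigma\,[b,0]^{-1}$;
\item[(ii)] if $a\in U\setminus\{1\}$, then $[a,b]=[1,c]\,[a,0]\,[1,c]^{-1}$
with $c=b/(1-a)$.
\end{enumerate}
Take the subgroups
\[
H_1:=\{[a,b]\mid a=1\},\qquad
H_2:=\{[a,b]\mid a\in U\},\qquad
H_3:=\{[a,b]\mid a\in U,\ b\in\ell\Z/d\Z\}.
\]
Let $\xi$ be the mean of $\chi([1,b])$ over $b\in\ell\Z/d\Z$, and let $\eta$ be
the sum of $\chi([a,0])$ over $a\in U\setminus\{1\}$. Using (i) for $H_1$, and
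(ii) for $H_2$ and $H_3$, we find
\[
\av{\chi}{H_1}=\frac{(\ell-1)\chi(\sigma)+\xi}{\ell},\qquad
\av{\chi}{H_2}=\frac{\av{\chi}{H_1}+\eta}{\ell-1},\qquad
\av{\chi}{H_3}=\frac{\xi+\eta}{\ell-1}.
\]
Thus $\av{\chi}{H_2}-\av{\chi}{H_3}=(\chi(\sigma)-\xi)/\ell$, and so
\[
\chi(\sigma)=\av{\chi}{H_1}+\av{\chi}{H_2}-\av{\chi}{H_3}.
\]
This includes the case $\ell=2$, where $\eta=0$ and $H_1=H_2$.

If $d=d'd''$ with $d'$ and $d''$ coprime, the Chinese remainder theorem gives
$\Gamma_d=\Gamma_{d'}\times\Gamma_{d''}$ and $\sigma=(\sigma',\sigma'')$. A
class function on the product is a class function in each variable. Applying
the identities for $d'$ and $d''$ one variable at a time gives
$\chi(\sigma)=\sum_{\mu,\nu}\varepsilon'_\mu\varepsilon''_\nu
\av{\chi}{H'_\mu\times H''_\nu}$. The lemma follows by induction on $\omega$.
\end{proof}

\section{The quotient varieties}\label{sec:quotient}

Fix a subgroup $H\subseteq\Gamma$. We show that $\av{\chi_k}{H}$ is an ordinary
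exponential sum on $Y/H$. Both lemmas below are standard: the first is
Noether's construction of the quotient, and the second is Burnside's orbit
count. The action need not be free, and $p$ may divide $|H|$.

\begin{lemma}\label{lem:quotient}
There are a variety $Z_H\subseteq\Fbar^{\,m}$ and a surjection
$\pi=(\pi_1,\dots,\pi_m):Y\to Z_H$, given by polynomials over $\F_q$, such that
$\pi_1=G$ and the fibres of $\pi$ are the $H$-orbits.
\end{lemma}

\begin{proof}
Put $\pi_1:=G$. Let $\pi_2,\dots,\pi_m\in\F_q[y]$ be the coefficients of
\[
\Phi_y:=\prod_{h\in H}\Big(s-\sum_{i,j}(yh)_{i,j}\,s_{i,j}\Big),
\]
viewed as a polynomial in new variables $s$ and $s_{i,j}$. Then $\pi$ is
constant on $H$-orbits. By unique factorization, $\Phi_y$ determines the orbit
of the point $y$. So the nonempty fibres of $\pi$ are the orbits.

Let $R$ be the quotient of $\F_q[y]$ by the equations of $Y$, and let
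$R_0\subseteq R$ be the subalgebra generated by $\pi_1,\dots,\pi_m$. Write
$R_0=\F_q[z_1,\dots,z_m]/J$ accordingly, and let $Z_H$ be the zero set of $J$.
The points of $Y$ and of $Z_H$ are the $\F_q$-algebra homomorphisms $R\to\Fbar$
and $R_0\to\Fbar$, and $\pi$ is restriction. In $\Phi_y$, set one variable
$s_{i,j}$ equal to $1$ and the other $s_{i',j'}$ equal to $0$. The result is a
monic polynomial in $s$ over $R_0$ with root $y_{i,j}$, so $R$ is integral over
$R_0$. A homomorphism into an algebraically closed field extends to any
integral extension \cite[VII, Proposition 3.1]{Lang}. Hence $\pi$ is
surjective.
\end{proof}

\begin{lemma}\label{lem:burnside}
For all $k\ge1$ we have $\av{\chi_k}{H}=S_k(Z_H,z_1)$, where $z_1$ is the first
coordinate function.
\end{lemma}

\begin{proof}
By definition, $|H|\av{\chi_k}{H}$ is the sum of $\psi_k(G(y))$ over the pairs
$(y,h)\in Y\times H$ with $y^{q^k}=yh$. Sort these pairs by $z=\pi(y)$. Since
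$\pi(y^{q^k})=z^{q^k}$, the point $y^{q^k}$ lies in the orbit $O=\pi^{-1}(z)$
of $y$ exactly when $z\in\F_{q^k}^m$. In that case, for each $y\in O$ there are
$|H|/|O|$ elements $h$ with $yh=y^{q^k}$. So exactly $|H|$ pairs lie over each
$z\in Z_H\cap\F_{q^k}^m$, each contributing $\psi_k(z_1)$, and no pairs lie over
any other $z$.
\end{proof}

\section{Factorization and rationality}\label{sec:rational}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Lemmas \ref{lem:class}, \ref{lem:average} and \ref{lem:burnside} give, for
every $k\ge1$,
\[
S_k(X,f,\bd)=\chi_k(\sigma)=\sum_\nu\varepsilon_\nu\av{\chi_k}{H_\nu}
=\sum_\nu\varepsilon_\nu\,S_k(Z_{H_\nu},z_1).
\]
The signs and the varieties do not depend on $k$. Multiplying by $T^k/k$,
summing over $k$ and exponentiating, we obtain
\[
L(\bd,X,f,T)=\prod_{\nu=1}^{3^\omega}L(Z_{H_\nu},z_1,T)^{\varepsilon_\nu}.
\]
Each $L(Z_{H_\nu},z_1,T)$ is an ordinary $L$-function, so it lies in
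$\Q(\zeta_p)(T)$ by Theorem \ref{thm:classical} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X\subseteq\Fbar^{\,2n}$ be given by $x_ix_{n+i}=1$ for $1\le i\le n$. Put
$d_{n+i}:=d_i$, and make $f$ a polynomial by writing $x_{n+i}$ for $x_i^{-1}$.
The sum in \eqref{eq:Sk} is then $S_k(f,\bd)$, and Theorem \ref{thm:product}
applies.
\end{proof}

\section{The classical case}\label{sec:classical}

Nothing in this section is new, and it is independent of the preceding ones.
It gives Dwork's argument for the theorem used above.

\begin{theorem}[Dwork \cite{Dwork}, Bombieri \cite{Bombieri}]\label{thm:classical}
Every ordinary $L$-function $L(X,f,T)$ lies in $\Q(\zeta_p)(T)$.
\end{theorem}

We quote two results from \cite{Dwork}. A hat denotes the Teichm\"uller lift.
\begin{enumerate}
\item[(A)] \emph{The splitting function.} There is a series
$\theta(t)=\sum_{i\ge0}\theta_it^i\in\C_p[[t]]$ with
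$\ord_p\theta_i\ge i/(p-1)$ such that $\theta(1)$ is a primitive $p$-th root of
unity and
\[
\theta(1)^{\Tr_{\F_{p^m}/\F_p}(z)}=\prod_{j=0}^{m-1}\theta\big(\hat z^{\,p^j}\big)
\qquad\text{for all }m\ge1\text{ and }z\in\F_{p^m}.
\]
\item[(B)] \emph{The rationality criterion.} Suppose that a series in
$\Z[\zeta_p][[T]]$ has positive radius of convergence under every embedding
$\Q(\zeta_p)\to\C$, and is a quotient of two entire series over $\C_p$. Then it
lies in $\Q(\zeta_p)(T)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
If $X$ is given by $P_1=\dots=P_s=0$, orthogonality of characters gives
\[
q^{ks}S_k(X,f)=\sum_{(x,w)\in\F_{q^k}^{n+s}}\psi_k\big(f(x)+w_1P_1(x)+\dots+w_sP_s(x)\big).
\]
Splitting this sum according to which coordinates vanish writes $L(X,f,q^sT)$
as a finite product of $L$-functions of polynomials on tori. So it suffices to
treat $L(T)=\exp(\sum_k S_kT^k/k)$, where
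\[
S_k=\sum_{x\in(\F_{q^k}^*)^r}\psi_k\big(f(x)\big),\qquad
f=\sum_u c_ux^u\in\F_q[x_1,\dots,x_r],\qquad r\ge0.
\]
After multiplying $f$ by a constant, we may assume that
$\psi(z)=\theta(1)^{\Tr_{\F_q/\F_p}(z)}$.

Write $q=p^e$, and define
\[
F(x):=\prod_u\prod_{j=0}^{e-1}\theta\big((\hat c_ux^u)^{p^j}\big),
\qquad
F^{(k)}(x):=F(x)F(x^q)\cdots F(x^{q^{k-1}}).
\]
For $v\in\Z^r$, let $F_v$ and $F^{(k)}_v$ be the coefficients of $x^v$ in these
series, and put $|v|:=v_1+\dots+v_r$. The coefficients vanish unless
$v\in\Z_{\ge0}^r$. By (A), there is a constant $c>0$ with $\ord_pF_v\ge c|v|$
for all $v$, and $\psi_k(f(x))=F^{(k)}(\hat x)$ for $x\in(\F_{q^k}^*)^r$.

Let $A$ be the matrix $(F_{qu-v})$, indexed by $u,v\in\Z_{\ge0}^r$. The relation
$F^{(k+1)}(x)=F(x^{q^k})F^{(k)}(x)$ shows by induction that
$A^k=(F^{(k)}_{q^ku-v})$. The sum of $\hat x^v$ over $x\in(\F_{q^k}^*)^r$ is
$(q^k-1)^r$ if $v\in(q^k-1)\Z^r$, and is $0$ otherwise. Hence
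\begin{equation}\label{eq:trace}
S_k=(q^k-1)^r\sum_{u}F^{(k)}_{(q^k-1)u}=(q^k-1)^r\Tr(A^k).
\end{equation}

For any indices $u_1,\dots,u_m$ and any permutation $\rho$ of $\{1,\dots,m\}$,
\begin{equation}\label{eq:estimate}
\ord_p\prod_{i=1}^mF_{qu_i-u_{\rho(i)}}\ge c(q-1)\sum_{i=1}^m|u_i|.
\end{equation}
Both $\Tr(A^m)$ and the coefficient $b_m$ of $T^m$ in $D(T):=\det(I-TA)$ are
signed sums of such products. By \eqref{eq:estimate} they converge, and they
are the limits of the same quantities for finite truncations of $A$. So the
identity $D(T)=\exp(-\sum_k\Tr(A^k)T^k/k)$ carries over from finite matrices.
In the terms of $b_m$ the $u_i$ are distinct, and only finitely many indices
$u$ have $|u|$ below a given bound. Thus \eqref{eq:estimate} gives
$(\ord_pb_m)/m\to\infty$, which says that $D$ is entire. By \eqref{eq:trace},
\[
L(T)=\prod_{i=0}^rD(q^iT)^{(-1)^{r-i+1}\binom ri}
\]
is a quotient of entire series.

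Finally, group the points of the torus into orbits under $x\mapsto x^q$. An
orbit of size $m$ through $x$ contributes the factor
$(1-\psi_m(f(x))T^m)^{-1}$ to $L(T)$, so $L(T)\in\Z[\zeta_p][[T]]$. Under every
complex embedding $|S_k|\le q^{kr}$, so $L(T)$ converges for $|T|<q^{-r}$.
Criterion (B) now gives $L(T)\in\Q(\zeta_p)(T)$.
\end{proof}

\end{document}
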